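\documentclass[a4paper,final]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{tabularx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[nocompress]{cite}
\usepackage{hyperref}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\AC}{\ensuremath{\mathsf{AC}}}
\newcommand{\qAC}{\ensuremath{\mathsf{qAC}}}
\newcommand{\NC}{\ensuremath{\mathsf{NC}}}
\newcommand{\NL}{\ensuremath{\mathsf{NL}}}
\newcommand{\FOLL}{\ensuremath{\mathsf{FOLL}}}
\newcommand{\CSM}{\ensuremath{\textsc{CSM}}}
\newcommand{\PCSM}{\ensuremath{\textsc{CSM}^{\mathrm{pad}}}}
\newcommand{\Parity}{\ensuremath{\textsc{Parity}}}
\newcommand{\Row}{\ensuremath{\textsc{Row}}}
\newcommand{\Col}{\ensuremath{\textsc{Col}}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vG}{\mathbf{G}}
\newcommand{\vB}{\mathbf{B}}
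\newcommand{\vT}{\mathbf{T}}
\newcommand{\vCR}{\mathbf{CR}}
\newcommand{\vLRB}{\mathbf{LRB}}
\newcommand{\vRRB}{\mathbf{RRB}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\lm}{{\vdash}}
\newcommand{\rmk}{{\dashv}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\suf}{suf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Dichotomy for the Cayley Semigroup Membership Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Membership in a subsemigroup of a semigroup given by its multiplication table
  is $\NL$-complete, yet for groups and for commutative semigroups it lies in
  $\qAC^0$ and is therefore not even hard for $\Parity$. We determine, for
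  every variety of finite semigroups, on which side of this divide it falls.
  There are exactly two obstructions. If the variety contains all finite
  semigroups satisfying $x^2 = xyx = 0$, the problem is $\NL$-complete. If it
  contains all finite bands, the problem is $\NC^1$-hard. In every other case,
  it is in $\qAC^0$.
  Our algorithm also applies to semigroups whose elements have no short
  straight-line programs. It shows that for a variety which avoids both
  obstructions and satisfies no permutation identity, the problem reduces in
  constant depth to membership in subgroups. In particular, every proper variety
  of bands has its membership problem in $\AC^0$, and we prove that the depth
  required is unbounded along the lattice of these varieties.
  For varieties whose groups are solvable, the same two obstructions
  characterize solvability in $\FOLL$.
\end{abstract}

\section{Introduction}

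In the \emph{Cayley semigroup membership problem}, a finite semigroup is
presented by its full multiplication table, and one has to decide whether a
target element can be obtained by multiplying elements of a given set. Jones,
Lien and Laaser proved this to be $\NL$-complete~\cite{JLL76}. The problem can
become much easier if the semigroup is promised to come from a fixed class
$\vV$, which leads to the following family of problems.
\vspace{1em}

\noindent
\begin{tabularx}{\textwidth}{p{1.5cm}X}
  \hline
  $\CSM(\vV)$ \\
  \hline
  \textsf{Input}: & A semigroup $S \in \vV$ as a multiplication table, $X \subseteq S$ and $t \in S$ \\
  \textsf{Question}: & Does $t$ belong to the subsemigroup $\gen{X}$ generated by $X$? \\
  \hline
\end{tabularx}
\vspace{1ex}

The natural classes to consider are the \emph{varieties of finite semigroups}.
By Eilenberg's correspondence, they describe robust families of regular
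languages, and $\CSM(\vV)$ amounts to testing emptiness of a language recognized
by a given morphism to a member of $\vV$. They are also the setting in which
algebra is known to mirror the structure of small circuit classes, most famously
in the work of Barrington and Thérien~\cite{BT88}. Fleischer~\cite{Fle18} asked
for such a connection for $\CSM(\vV)$. He also found a reason for doubt: two
varieties with membership problems in $\qAC^0$ can have a join whose membership
problem is $\NL$-complete. We show that the varieties with $\CSM(\vV) \in
\qAC^0$ nevertheless have a simple description.

\subparagraph{Related Work.}

Barrington and McKenzie~\cite{BM91} initiated the study of the problem for the
variety $\vG$ of finite groups. Barrington, Kadau, Lange and
McKenzie~\cite{BKLM01} placed it in $\FOLL$ for Abelian groups and for some
solvable groups. Fleischer~\cite{Fle18} obtained $\qAC^0$ circuits for all
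groups, using the short straight-line programs of Babai and
Szemerédi~\cite{BS84}, and for all commutative semigroups. He also proved
$\NL$-completeness for nilpotent semigroups, and he continued the investigation
in his thesis~\cite{Fle19}. For varieties of \emph{inverse} semigroups, a
dichotomy was established by Fleischer, Stober, Thumm and Weiß~\cite{FSTW25}.

The closest work to ours is that of Stober, Thumm and Weiß~\cite{STW26}.
Building on a structure theorem of Thumm~\cite{Thu25}, they showed that a
variety admits straight-line programs of poly-logarithmic length precisely when
it contains none of three varieties: the left regular bands $\vLRB$, the right
regular bands $\vRRB$, and the variety $\vT$ defined by $x^2 = xyx = 0$. For all
such varieties, $\CSM(\vV)$ is in $\qAC^0$. This marks the limit of the method
of short straight-line programs. It does not determine the complexity for
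varieties containing $\vLRB$ or $\vRRB$, such as the variety $\vB$ of all finite
bands or the variety $\vCR$ of all finite completely regular semigroups.

\subparagraph{Our Contributions.}

Our main result (Theorem~\ref{thm:main}) states that for every variety $\vV$,
\[
  \CSM(\vV) \in \qAC^0 \quad\Longleftrightarrow\quad \vT \not\subseteq \vV \text{ and } \vB \not\subseteq \vV ,
\]
and that $\Parity$ reduces to $\CSM(\vV)$ otherwise. The equivalence is
unconditional. It shows that compressibility is not the property which governs
the complexity of the problem: the obstructions $\vLRB$ and $\vRRB$ are
harmless, and their place is taken by $\vB$.

The proof has two main parts. First, we simulate Boolean formulas by bands of
polynomial size, which makes $\CSM(\vB)$ hard for $\NC^1$. Second, we give an
algorithm for completely regular semigroups which never constructs a
factorization of the target. Instead, it verifies that a greedy attempt to
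construct one could not get stuck. This condition on $\cR$-classes refers to a
similar condition on $\cL$-classes in a quotient of a subsemigroup, and so on.
We show that this alternation ends after a constant number of rounds unless the
variety contains all bands.

The algorithm is a constant-depth reduction to membership in subgroups, so upper
bounds for groups carry over. For varieties of bands, it yields $\AC^0$ circuits
whenever the variety is proper, and our simulation of formulas shows that no
single depth suffices for all of them. For varieties whose groups are solvable,
it yields a characterization of $\CSM(\vV) \in \FOLL$.

Several ingredients have precursors. Hardness for $\vT$ is a small variation of
the reductions in~\cite{JLL76,Fle18}. Greedy algorithms for idempotent
semigroups are familiar from other input models~\cite{BMT92,Ste17}, and we claim
no novelty for the lowest levels of the lattice of band varieties.
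Lemma~\ref{lem:schreier} is a form of Schreier's lemma. The operation of
adjoining constant maps, and its use to exhaust $\vB$, appear in the work of
Lee, Rhodes and Steinberg~\cite{LRS19}. Proposition~\ref{prop:level} is in the
spirit of results describing varieties through the bands they
contain~\cite{TW97,RZ00}. We give direct proofs of these statements in the form
in which we need them.

\section{Preliminaries}

\subparagraph{Algebra.}

A \emph{variety} is a class of finite semigroups closed under finite direct
products, subsemigroups and quotients. The variety $\var(W)$ generated by a
finite semigroup $W$ consists of the quotients of subsemigroups of finite powers
of $W$. We write $S^1$ for $S$ with a new identity element $1$ adjoined, even if
$S$ is a monoid, and $s^\omega$ for the idempotent power of $s$. A semigroup is
a \emph{band} if it satisfies $x^2 = x$, and \emph{completely regular} if it
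satisfies $x^{\omega+1} = x$. The varieties $\vLRB$ and $\vRRB$ consist of the
finite bands satisfying $xyx = xy$ and $xyx = yx$, respectively.

Green's preorders are given by $a \le_\cR b$ if $a \in bS^1$, by $a \le_\cL b$
if $a \in S^1b$, and by $a \le_\cJ b$ if $a \in S^1bS^1$. The classes of $a$
under the associated equivalences $\cR$, $\cL$, $\cJ$ are $R_a$, $L_a$, $J_a$,
and $H_a = R_a \cap L_a$. The relation $\cR$ is a left congruence. For an
idempotent $e$, we have $a \le_\cR e$ if and only if $ea = a$. In a finite
completely regular semigroup, the following standard facts
hold~\cite[Chapter~4]{How95}.
\begin{itemize}
  \item We have $ab \ge_\cJ c$ if and only if $a \ge_\cJ c$ and $b \ge_\cJ c$.
  \item If $b \ge_\cJ a$, then $ab \in R_a$ and $ba \in L_a$. In particular, $a
    \mathrel{\cJ} b$ implies $ab \in R_a \cap L_b$.
  \item Each class $H_a$ is a group with identity element $a^\omega$.
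\end{itemize}

For a word $w$ and a set of letters $\Gamma$, let $\pre_\Gamma w$ be the longest
prefix and $\suf_\Gamma w$ the longest suffix of $w$ in $\Gamma^*$. The empty
word is $\varepsilon$. Call two words \emph{band-equivalent} if they are related
by the monoid congruence generated by all pairs $(ww,w)$. We use the theorem of
Green and Rees~\cite{GR52}, see also~\cite[Section~4.5]{How95}, in the following
form. Finitely generated free bands are finite. Moreover, two words $u,v$ with
the same set $C$ of letters are band-equivalent provided that, for every $a \in
C$ and $\Gamma = C \setminus \{a\}$, the words $\pre_\Gamma u$, $\pre_\Gamma v$
are band-equivalent and so are $\suf_\Gamma u$, $\suf_\Gamma v$.

A variety is \emph{permutative} if it satisfies $x_1 \cdots x_n = x_{\sigma(1)}
\cdots x_{\sigma(n)}$ for some non-trivial permutation $\sigma$. It is
\emph{almost completely regular} if, for some $1 \le i \le j \le n$, it satisfies
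\begin{equation}
  x_1 \cdots x_n = x_1 \cdots x_{i-1} \, (x_i \cdots x_j)^{\omega+1} \, x_{j+1} \cdots x_n .
  \label{eq:acr}
\end{equation}

\begin{theorem}[Thumm~{\cite[Theorems~A and~B]{Thu25}}]
  Every variety which does not contain $\vT$ is permutative or almost completely
  regular.
  \label{thm:thumm}
\end{theorem}

\subparagraph{Complexity.}

As in~\cite{Fle18}, circuit families need not be uniform, and negations do not
count towards size or depth. The classes $\AC^0$, $\qAC^0$ and $\FOLL$ are
defined by unbounded fan-in circuits of, respectively, polynomial size and
constant depth, size $2^{\log^{O(1)} n}$ and constant depth, and polynomial size
and depth $O(\log\log n)$. None of them contains $\Parity$~\cite{Has86}.
Hardness always refers to $\AC^0$ many-one reductions. We say that a problem
\emph{reduces in constant depth} to another one if it is decided by
polynomial-size constant-depth circuits with oracle gates for the latter. All
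three classes are closed under such reductions.

Subsets of a semigroup are encoded by characteristic vectors. Our algorithm
passes to subsemigroups and quotients, whose elements cannot in general be
renumbered consecutively in constant depth. We therefore allow \emph{padded}
tables as intermediate data. A padded table consists of a set $S \subseteq \{0,
\dots, N-1\}$ and an $N \times N$ table whose restriction to $S \times S$ is the
multiplication of $S$. The corresponding generalization of $\CSM(\vV)$ is
denoted by $\PCSM(\vV)$. If a subsemigroup and a congruence on it are computable
in $\AC^0$, then so is a padded table of the quotient: each class is represented
by its least element. All our lower bounds hold for ordinary tables.

We need the following known upper bounds.

\begin{theorem}[\cite{Fle18,STW26}]
  \leavevmode
  \begin{enumerate}
    \item[(a)] The problem $\PCSM(\vG)$ is in $\qAC^0$, and its restriction to
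      solvable groups is in $\FOLL$.
    \item[(b)] If $\vV$ is permutative, then $\CSM(\vV)$ is in $\qAC^0 \cap \FOLL$.
  \end{enumerate}
  \label{thm:known}
\end{theorem}

Part~(a) is stated for ordinary tables in the sources. Both algorithms search
for a straight-line program over $X$, of poly-logarithmic length and in the
solvable case of bounded width, and evaluate it by table lookups. They are
therefore unaffected by unused element names. Part~(b) is a special case of the
result of~\cite{STW26} that $\CSM(\vV)$ is in $\qAC^0$ if $\vV$ contains none of
$\vLRB$, $\vRRB$, $\vT$, and also in $\FOLL$ if, moreover, its groups are
solvable. Indeed, none of these three varieties is permutative, and groups in a
permutative variety are Abelian.

\section{Hardness Results}

The first obstruction is handled by the usual layering of a graph.

\begin{proposition}
  If $\vT \subseteq \vV$, then $\CSM(\vV)$ is $\NL$-complete.
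  \label{prop:T}
\end{proposition}

\begin{proof}
  Membership in $\NL$ holds for all semigroups~\cite{JLL76}. Let $(V,E)$ be a
  directed graph with $n \ge 2$ vertices. Let $S$ consist of a zero and all
  tuples $(v,i,w,j)$ with $v,w \in V$ and $1 \le i < j \le n$. Put
  $(v,i,w,j)(w,j,z,k) = (v,i,z,k)$, and let all other products be zero. The
  layer index increases strictly along a non-zero product, so $S \in \vT$. The
  elements $(v,i,w,i+1)$ with $v = w$ or $(v,w) \in E$ generate $(s,1,t,n)$ if
  and only if $t$ is reachable from $s$. This is an $\AC^0$ reduction from
  directed reachability.
\end{proof}

The second obstruction requires more work. We start with a sequence of bands
which plays a role in both the lower and the upper bounds.

\subsection{A Chain of Bands}

Let $A$ be a finite semigroup. We denote by $A^\lambda$ the semigroup of maps
$A^1 \to A^1$ which consists of the left translations $x \mapsto ax$ with $a \in
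A$ and of all constant maps, multiplied by $(fg)(x) = f(g(x))$. Its mirror image
$A^\rho$ consists of the right translations and the constant maps, composed from
left to right. The translations form a copy of $A$ in both semigroups, and both
are bands if $A$ is a band. Let $D_0$ be the trivial semigroup and let
\[
  D_{m+1} = D_m^\lambda \quad \text{for even $m$}, \qquad
  D_{m+1} = D_m^\rho \quad \text{for odd $m$}.
\]
Thus $D_0 \subseteq D_1 \subseteq D_2 \subseteq \cdots$ is a chain of finite
bands.

We say that $A$ \emph{separates} two words $u,v \in \Sigma^*$ if $\varphi(u) \ne
\varphi(v)$ for some monoid morphism $\varphi \colon \Sigma^* \to A^1$ with
$\varphi(\Sigma) \subseteq A$. For instance, $D_0$ separates $\varepsilon$ from
every non-empty word.

\begin{lemma}
  Let $u,v \in \Sigma^*$ and $\Gamma \subseteq \Sigma$.
  \begin{enumerate}
    \item[(a)] If some letter occurs in $u$ but not in $v$, then $D_2$ separates
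      $u$ and $v$.
    \item[(b)] If $D_m$ separates $\pre_\Gamma u$ and $\pre_\Gamma v$, or if it
      separates $\suf_\Gamma u$ and $\suf_\Gamma v$, then $D_{m+2}$ separates
      $u$ and $v$.
  \end{enumerate}
  \label{lem:separate}
\end{lemma}

\begin{proof}
  The band $D_1$ has two elements $p,q$ and satisfies $xy = x$. In $D_2$, the
  right translation by $p$ fixes both $p$ and $q$. Together with the constant
  map with value $p$, it forms a two-element semilattice in which the constant
  map is the zero. For~(a), send the letter in question to this zero and all
  other letters to the translation.

  For~(b), consider the case of prefixes. Let $A$ be the one of $D_m$, $D_{m+1}$
  which has even index, so that $A^\lambda \subseteq D_{m+2}$. Let $\varphi
  \colon \Sigma^* \to A^1$ separate the two prefixes. Define $\psi(b) \in
  A^\lambda$ as the left translation by $\varphi(b)$ if $b \in \Gamma$, and as
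  the constant map with value $1$ if $b \notin \Gamma$. Then $\psi(w)$ maps $1$
  to $\varphi(\pre_\Gamma w)$ for every word $w$, and hence $\psi(u) \ne
  \psi(v)$. Suffixes are treated symmetrically, using the odd index.
\end{proof}

\begin{lemma}
  A variety which contains $D_m$ for all $m$ contains $\vB$.
  \label{lem:exhaust}
\end{lemma}

\begin{proof}
  We claim that words $u,v$ which are not band-equivalent are separated by some
  $D_m$. We use induction on the number of distinct letters in $uv$. If $u$ and
  $v$ have different sets of letters, Lemma~\ref{lem:separate}(a) applies.
  Otherwise, the theorem of Green and Rees yields a proper subset $\Gamma$ of
  their letters for which the prefixes $\pre_\Gamma u$, $\pre_\Gamma v$ or the
  suffixes $\suf_\Gamma u$, $\suf_\Gamma v$ are not band-equivalent. The
  induction hypothesis and Lemma~\ref{lem:separate}(b) prove the claim.

  Consequently, each finitely generated free band, being finite, embeds into a
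  finite product of bands $D_m$. Every finite band is a quotient of such a free
  band.
\end{proof}

\subsection{Simulating Formulas by Bands}

Consider a monotone formula $F$ whose underlying tree is the complete $m$-ary
tree of depth $d$, where $m \ge 2$. Each inner node is labeled by $\wedge$ or
$\vee$. The leaves are distinct variables, and $\Sigma$ denotes the set of
leaves. We identify an assignment with the set $Y \subseteq \Sigma$ of its true
variables.

\begin{proposition}
  For every such formula $F$, there exist a band $S \in \var(D_{4d+4})$ with at
  most $10\,|\Sigma|^{18}$ elements, a map $\eta \colon \Sigma \to S$ and
  elements $b,b',t \in S$ such that for all $Y \subseteq \Sigma$,
  \[
    F(Y) = 1 \quad\Longleftrightarrow\quad t \in \gen{\eta(Y) \cup \{b,b'\}} .
  \]
  \label{prop:formula}
\end{proposition}

\begin{proof}
  We define a language of witnesses for $F$ and take its syntactic semigroup.

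  \emph{The language.} For a node $g$, let $\Sigma_g$ be the set of leaves below
  $g$. We assign a truth value $[w]_g$ to each $w \in \Sigma_g^*$. If $g$ is a
  leaf, then $[w]_g = 1$ if and only if $w \ne \varepsilon$. Now let $g$ have
  children $g_1, \dots, g_m$. Abbreviate $\Sigma_i = \Sigma_{g_i}$, and write
  $\suf_i$ for $\suf_{\Sigma_i}$ and $\pre_{\le i}$ for $\pre_{\Sigma_1 \cup
  \dots \cup \Sigma_i}$. Put
  \[
    w^{(i)} = \suf_i (\pre_{\le i} w) .
  \]
  Then $[w]_g$ is the conjunction or the disjunction of the values
  $[w^{(i)}]_{g_i}$, according to the label of $g$. We omit the index $g$ for
  the root.

  A node $g$ evaluates to $1$ under $Y$ if and only if $[w]_g = 1$ for some $w
  \in (Y \cap \Sigma_g)^*$. Indeed, by induction and monotonicity, $[w]_g$ is at
  most the value of $g$ for every such $w$. Conversely, suppose that $w_i \in (Y
  \cap \Sigma_i)^*$ attains the value of $g_i$ for each $i$. Then $w = w_1
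  \cdots w_m$ satisfies $w^{(i)} = w_i$ and thus attains the value of $g$.

  Add two end markers to obtain $\Delta = \Sigma \cup \{\lm, \rmk\}$. Let $L
  \subseteq \Delta^+$ consist of all words $p\,\lm\, w\, \rmk\, q$ such that $q$
  does not contain $\lm$, $w \in \Sigma^*$ and $[w] = 1$. Then $F(Y) = 1$ if and
  only if $L$ contains a word over $Y \cup \{\lm,\rmk\}$. Let $\eta \colon
  \Delta^+ \to S$ be the syntactic morphism of $L$. Thus $\eta(u) = \eta(v)$
  means that $puq \in L \Leftrightarrow pvq \in L$ for all $p,q \in \Delta^*$.

  \emph{The semigroup $S$ belongs to $\var(D_{4d+4})$.} If $g$ has height $h$
  and $[u]_g \ne [v]_g$, then $D_{4h}$ separates $u$ and $v$. This is clear for
  leaves, and the induction step applies Lemma~\ref{lem:separate}(b) twice. A
  word is in $L$ if and only if it contains $\lm$, the part after the last $\lm$
  contains $\rmk$, and the piece of that part before its first $\rmk$ has value
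  $1$. By Lemma~\ref{lem:separate} again, $D_{4d+4}$ separates every word in $L$
  from every word outside $L$. Hence, if $u,v \in \Delta^+$ have the same image
  under all morphisms to $D_{4d+4}$, then $\eta(u) = \eta(v)$. So $S$ is a
  quotient of a subsemigroup of a finite power of $D_{4d+4}$. In particular, it
  is a band.

  \emph{Counting types.} The \emph{type} of $u \in \Sigma_g^*$ at $g$ is the
  function $(p,q) \mapsto [puq]_g$ on $\Sigma_g^* \times \Sigma_g^*$. Its
  \emph{prefix type} is $q \mapsto [uq]_g$, and its \emph{suffix type} is $p
  \mapsto [pu]_g$. Let $\mu_h$, $\alpha_h$ and $\beta_h$ be the maximal numbers
  of types, prefix types and suffix types at a node of height $h$. We have
  $\mu_0 = \alpha_0 = \beta_0 = 2$.

  Let $g$ be an inner node and let $u \in \Sigma_g^+$. Let the first letter of
  $u$ be in $\Sigma_k$, and let $\ell$ be maximal such that $u$ has a letter in
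  $\Sigma_\ell$. Consider a word $z = puq$ in $\Sigma_g^*$, and let $j$ be
  maximal such that $p$ has a letter in $\Sigma_j$, with $j = 0$ if $p =
  \varepsilon$. The words $z^{(i)}$ are as follows.
  \begin{itemize}
    \item If $i < j$, then $z^{(i)} = p^{(i)}$.
    \item If $i \ge j$ and $i > \ell$, then $z^{(i)} = q^{(i)}$.
    \item If $j \le i < \ell$, then $z^{(i)} = \suf_i(p \cdot \pre_{\le i} u)$.
      This equals $\suf_i p$ for $i < k$, and $u^{(i)}$ for $i > k$. For $i =
      k$, it equals $(\suf_k p)\, u^{(k)}$ if $\pre_{\le k} u \in \Sigma_k^*$,
      and $u^{(k)}$ otherwise.
    \item If $j \le i = \ell$, let $q' = \pre_{\le \ell} q$. If $q' \notin
      \Sigma_\ell^*$, then $z^{(\ell)} = q^{(\ell)}$. Otherwise, $z^{(\ell)}$
      equals $(\suf_\ell p)\, u q'$ if $u \in \Sigma_\ell^*$, and $u^{(\ell)}
      q'$ if not.
  \end{itemize}
  The indices $i$ with $\max(j,k+1) \le i < \ell$ contribute to $[z]_g$ only
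  through the conjunction or disjunction $c_j$ of their values
  $[u^{(i)}]_{g_i}$. As $j$ grows, the range of $i$ shrinks. So the sequence
  $c_0, \dots, c_m$ is monotone, in a direction fixed by the label of $g$, and
  there are at most $m+2$ possibilities for it.

  Define the \emph{outline} of $u$ to consist of this sequence, the indices $k$
  and $\ell$, the two bits $[u^{(k)}]_{g_k}$ and $[u^{(\ell)}]_{g_\ell}$, and the
  truth values of the two conditions $\pre_{\le k} u \in \Sigma_k^*$ and $u \in
  \Sigma_\ell^*$. Give the empty word an outline of its own. The number of
  outlines is at most $16m^2(m+2) + 1 \le K$, where $K = m^9$. Once the outline
  is fixed, the list above shows the following.
  \begin{itemize}
    \item The prefix type of $u$ at $g$ is determined by that of $u^{(\ell)}$ at
      $g_\ell$.
    \item The suffix type of $u$ at $g$ is determined by that of $u^{(k)}$ at
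      $g_k$.
    \item If $u \in \Sigma_\ell^*$, the type of $u$ at $g$ is determined by its
      type at $g_\ell$. Otherwise, it is determined by the suffix type of
      $u^{(k)}$ at $g_k$ and the prefix type of $u^{(\ell)}$ at $g_\ell$.
  \end{itemize}
  Therefore $\alpha_h \le K\alpha_{h-1}$, $\beta_h \le K\beta_{h-1}$ and $\mu_h
  \le K \max(\mu_{h-1}, \alpha_{h-1}\beta_{h-1})$. This gives $\alpha_d, \beta_d
  \le 2K^d$ and $\mu_d \le 4K^{2d}$.

  \emph{The size of $S$.} The words $u \in \Delta^+$ fall into four groups.
  \begin{itemize}
    \item If $u$ has no marker, then $\eta(u)$ is determined by the type of $u$
      at the root.
    \item If $u$ contains $\rmk$ but not $\lm$, then $\eta(u)$ is determined by
      the suffix type of the part before the first $\rmk$.
    \item If $u$ contains $\lm$ and no $\rmk$ follows the last $\lm$, then
      $\eta(u)$ is determined by the prefix type of the part after the last
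      $\lm$.
    \item If some $\rmk$ follows the last $\lm$, then $\eta(u)$ only depends on
      whether $u \in L$.
  \end{itemize}
  Hence $|S| \le \mu_d + \beta_d + \alpha_d + 2 \le 10K^{2d} = 10\,|\Sigma|^{18}$.

  The language $L$ is non-empty because $F(\Sigma) = 1$, and all its words are
  in the last group. So $L = \eta^{-1}(t)$ for a single element $t$. With $b =
  \eta(\lm)$ and $b' = \eta(\rmk)$, the proposition follows.
\end{proof}

\begin{theorem}
  If $\vB \subseteq \vV$, then $\CSM(\vV)$ is $\NC^1$-hard.
  \label{thm:B}
\end{theorem}

\begin{proof}
  On inputs of length $n$, a language in $\NC^1$ is decided by a formula of
  fan-in two and depth $O(\log n)$ with literals at the leaves. By duplicating
  subformulas, we can make its tree complete. Apply
  Proposition~\ref{prop:formula}, treating the leaves as distinct variables. The
  band $S$ has polynomial size, and its table and the element $t$ only depend on
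  $n$. Each bit of the characteristic vector of $X = \eta(Y) \cup \{b,b'\}$ is a
  constant or a disjunction of input literals.
\end{proof}

The same construction applies to formulas of constant depth and unbounded
fan-in.

\begin{theorem}
  For every $d \ge 1$, the problem $\CSM(\var(D_{4d+12}))$ has no
  polynomial-size circuits of depth $d$.
  \label{thm:depth}
\end{theorem}

\begin{proof}
  By the depth hierarchy theorem~\cite{Sip83,Has86}, there is a family of
  polynomial-size monotone formulas of depth $d+2$ which has no polynomial-size
  circuits of depth $d+1$. Duplicating subformulas turns their trees into
  complete $m$-ary trees of depth $d+2$ and polynomial size. As in the previous
  proof, Proposition~\ref{prop:formula} reduces their evaluation to
  $\CSM(\var(D_{4d+12}))$ by a single layer of OR gates.
\end{proof}

\section{Parallel Algorithms for Cayley Semigroup Membership}

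We now show that there are no further obstructions. The main case is that of
completely regular semigroups.

\subsection{Rows and Columns}

Throughout this subsection, $S$ is a finite completely regular semigroup, $X
\subseteq S$ and $t \in S$. We consider two relaxations of membership. The
problem $\Row$ asks whether $\gen{X}$ meets $R_t$, and the problem $\Col$ asks
whether $\gen{X}$ meets $L_t$. Every statement below has a mirror image in which
left and right are exchanged.

Once an idempotent is available, its $\cR$-class can be analyzed by means of
$\Col$ and a membership test in a group.

\begin{lemma}
  Let $e \in X$ be idempotent. Let $E$ be the set of idempotents $f \in R_e$ for
  which $\gen{X}$ meets $L_f$, and let
  \[
    Z = \{ fxe \mid f \in E,\ x \in X,\ x \ge_\cJ e \} .
  \]
  Then $Z$ is contained in the group $H_e$. An element $v \in R_e$ belongs to
  $\gen{X}$ if and only if $\gen{X}$ meets $L_v$ and $ve \in \gen{Z}$.
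  \label{lem:schreier}
\end{lemma}

\begin{proof}
  Each element $fxe$ of $Z$ lies in $R_f \cap L_e = H_e$. If $f \in E$ and $u
  \in \gen{X} \cap L_f$, then $eu \in H_f$ and so $f = (eu)^\omega \in \gen{X}$.
  Thus $E$ and $Z$ are subsets of $\gen{X}$. Moreover, every $v \in R_e$
  satisfies $ev^\omega = v^\omega$ and therefore
  \begin{equation}
    v = (ve)\, v^\omega .
    \label{eq:coord}
  \end{equation}
  If $\gen{X}$ meets $L_v$, then $v^\omega \in E$. If also $ve \in \gen{Z}$,
  then $v \in \gen{X}$ by~\eqref{eq:coord}.

  Conversely, let $v = x_1 \cdots x_k \in R_e$ with $x_i \in X$. Then $x_i
  \ge_\cJ e$ for all $i$. So the elements $v_i = ex_1 \cdots x_i$ lie in $R_e
  \cap \gen{X}$, and $v_i^\omega \in E$. By~\eqref{eq:coord}, we have $v_i e =
  (v_{i-1}e)(v_{i-1}^\omega x_i e)$, where the second factor is in $Z$. Since
  $v_0 e = e$ is the identity of $H_e$ and $v_k = v$, we obtain $ve \in
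  \gen{Z}$.
\end{proof}

\begin{lemma}
  We have $t \in \gen{X}$ if and only if $\gen{X}$ meets both $R_t$ and $L_t$
  and $t \in \gen{X \cup \{t^\omega\}}$.
  \label{lem:member}
\end{lemma}

\begin{proof}
  Necessity is clear. If $u \in \gen{X} \cap R_t$ and $u' \in \gen{X} \cap L_t$,
  then $uu' \in H_t$. Hence $t^\omega = (uu')^\omega \in \gen{X}$.
\end{proof}

To reach $R_t$, one may try to descend greedily in the $\cR$-order. This can
take polynomially many steps. The next lemma replaces the descent by a condition
on each idempotent separately. The point is that $e$ ranges over \emph{all}
idempotents above $t$, whether or not they are generated by $X$, and that $e$ is
supplied as an additional generator. This makes Lemma~\ref{lem:schreier}
applicable.

\begin{lemma}
  The subsemigroup $\gen{X}$ meets $R_t$ if and only if the following two
  conditions hold.
  \begin{enumerate}
    \item[(i)] There exists $x \in X$ with $x \ge_\cR t$.
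    \item[(ii)] For every idempotent $e >_\cR t$, there exist $v \in R_e \cap
      \gen{X \cup \{e\}}$ and $x \in X$ such that $e >_\cR vx \ge_\cR t$.
  \end{enumerate}
  \label{lem:stuck}
\end{lemma}

\begin{proof}
  Suppose that $u = x_1 \cdots x_k \in R_t$ with $x_i \in X$. Then $x_1 \ge_\cR
  t$. If $e >_\cR t$ is idempotent, then $eu = u$, so
  \[
    e \ge_\cR ex_1 \ge_\cR \dots \ge_\cR ex_1 \cdots x_k = u .
  \]
  Some inequality in this chain is strict. If the first one is at position $i$,
  then $v = ex_1 \cdots x_{i-1}$ and $x = x_i$ satisfy~(ii).

  Conversely, assume~(i) and~(ii). By~(i), we can choose an element $p$ which is
  $\cR$-minimal among the elements of $\gen{X}$ satisfying $p \ge_\cR t$. The
  idempotent $e = p^\omega$ lies in $R_p \cap \gen{X}$, so $\gen{X \cup \{e\}} =
  \gen{X}$. If $e >_\cR t$, then the element $vx$ provided by~(ii) contradicts
  the choice of $p$. Hence $p \in R_t$.
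\end{proof}

The lemmas so far reduce $\Row$ to $\Col$, and $\Col$ to $\Row$. To make
progress, we discard the information which is irrelevant for $\Row$. Let $J$ be
a $\cJ$-class, and let $S_J$ be the subsemigroup of all $s$ with $s \ge_\cJ a$
for $a \in J$. It acts on the set of $\cR$-classes contained in $J$ by $s \cdot
R_a = R_{sa}$. We denote the resulting semigroup of maps by $\Lambda(S,J)$ and
the natural surjective morphism by $\pi \colon S_J \to \Lambda(S,J)$. An element
$a \in J$ acts as the constant map with value $R_a$, so $\Lambda(S,J)$ contains
all constant maps. Its mirror image $\mathrm{P}(S,J)$ is given by the right
action of $S_J$ on the $\cL$-classes in $J$.

\begin{lemma}
  Let $J = J_t$ and $Y = X \cap S_J$.
  \begin{enumerate}
    \item[(a)] The subsemigroup $\gen{X}$ meets $J$ if and only if $Y \ne
      \emptyset$ and there is no $s >_\cJ t$ with $y \ge_\cJ s$ for all $y \in
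      Y$.
    \item[(b)] It meets $R_t$ if and only if it meets $J$ and $\gen{\pi(Y)}$
      meets the $\cR$-class of $\pi(t)$ in $\Lambda(S,J)$.
  \end{enumerate}
  \label{lem:action}
\end{lemma}

\begin{proof}
  We have $\gen{X} \cap S_J = \gen{Y}$. If $Y$ is non-empty, the product of all
  its elements, in any order, is a greatest lower bound of $Y$ and a lower bound
  of $\gen{Y}$ with respect to $\le_\cJ$. This implies~(a).

  In~(b), necessity is clear. The constant map $\pi(t)$ satisfies $\pi(t)w =
  \pi(t)$ for all $w \in \Lambda(S,J)$, so its $\cR$-class is a singleton. Thus
  the two conditions provide $u' \in \gen{X} \cap J$ and $u \in \gen{Y}$ with
  $\pi(u) = \pi(t)$. Then $R_{uu'} = u \cdot R_{u'} = R_t$.
\end{proof}

\subsection{Bounding the Alternation}

Let $S$ be a finite completely regular semigroup. We say that $S$ has \emph{row
level at most $0$} if $\Lambda(S,J)$ is trivial for every $\cJ$-class $J$, that
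is, if every $\cJ$-class is a single $\cR$-class. It has \emph{row level at most
$m+1$} if every $\Lambda(S,J)$ has column level at most $m$. The \emph{column
level} is defined symmetrically, using $\mathrm{P}(S,J)$. The trivial semigroup
has row and column level at most $m$ for every $m$.

We show that semigroups of high level generate the bands $D_m$. This rests on
the following observation.

\begin{lemma}
  Let $W$ be a semigroup of maps on a finite set $Q$ with $|Q| \ge 2$,
  multiplied by $(fg)(q) = f(g(q))$, and suppose that $W$ contains all constant
  maps. If $A \in \var(W)$, then $A^\lambda \in \var(W)$.
  \label{lem:constants}
\end{lemma}

\begin{proof}
  Let $\varphi \colon A' \to A$ be a surjective morphism, where $A'$ is a
  subsemigroup of $W^k$. We regard $W^k$ as a semigroup of maps on $P = Q^k$. It
  contains all constant maps on $P$. After adding a coordinate in which all
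  elements of $A'$ are the same constant map, we may assume that the identity
  map $\mathrm{id}$ of $P$ is not in $A'$.

  In the same way, the power $(W^k)^P$ is a semigroup of maps on the set $P^P$
  of all functions $P \to P$. It contains all constant maps on $P^P$. On its
  diagonal, it contains the map $f \mapsto a \circ f$ for each $a \in A'$. Let
  $\Omega = A' \cup \{\mathrm{id}\} \subseteq P^P$. These diagonal maps,
  together with the constant maps with a value in $\Omega$, form a subsemigroup
  $C \in \var(W)$ which leaves $\Omega$ invariant.

  Extend $\varphi$ to a surjection $\Omega \to A^1$ by $\varphi(\mathrm{id}) =
  1$. Through this surjection, $f \mapsto a \circ f$ induces the left
  translation by $\varphi(a)$ on $A^1$, and the constant map with value $f$
  induces the constant map with value $\varphi(f)$. This defines a surjective
  morphism $C \to A^\lambda$.
\end{proof}

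\begin{proposition}
  Let $\vV \subseteq \vCR$ be a variety with $\vB \not\subseteq \vV$. Then there
  exists $m$ such that every member of $\vV$ has row level at most $m$ and
  column level at most $m+1$.
  \label{prop:level}
\end{proposition}

\begin{proof}
  We prove the following claim for all finite completely regular $S$ by
  induction on $m$. If $m$ is even and $S$ does not have row level at most $m$,
  or if $m$ is odd and $S$ does not have column level at most $m$, then $D_{m+1}
  \in \var(S)$.

  Let $m$ be even. There is a $\cJ$-class $J$ such that $W = \Lambda(S,J)$ is
  non-trivial and, if $m > 0$, does not have column level at most $m-1$. We have
  $D_m \in \var(W)$, trivially for $m = 0$ and by induction otherwise.
  Lemma~\ref{lem:constants} gives $D_{m+1} = D_m^\lambda \in \var(W) \subseteq
  \var(S)$. For odd $m$, the mirror image of this argument applies.

  By Lemma~\ref{lem:exhaust}, some $D_m$ is not in $\vV$. Since these bands form
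  a chain, we may take $m$ to be even, and neither $D_{m+1}$ nor $D_{m+2}$ is in
  $\vV$. The claim now yields the proposition.
\end{proof}

\begin{theorem}
  Let $\vV \subseteq \vCR$ be a variety with $\vB \not\subseteq \vV$. Then
  $\PCSM(\vV)$ reduces in constant depth to $\PCSM(\vV \cap \vG)$.
  \label{thm:CR}
\end{theorem}

\begin{proof}
  Green's relations are first-order definable from the table. So is the map $s
  \mapsto s^\omega$, because $s^\omega$ is the only idempotent in $H_s$. So is
  the kernel of $\pi$, because $\pi(s) = \pi(s')$ means that $sa \mathrel{\cR}
  s'a$ for all $a \in J$. Hence all of these, as well as padded tables for the
  groups $H_e$ and for $\Lambda(S,J_t)$, are computable in $\AC^0$. The
  semigroups which arise in this way belong to $\vV$.

  We show by induction on $m$ that $\Row$, restricted to members of $\vV$ of row
  level at most $m$, reduces in constant depth to $\PCSM(\vV \cap \vG)$, and
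  that the same holds for $\Col$ and column level at most $m$. By symmetry, it
  suffices to treat $\Row$. We first test whether $\gen{X}$ meets $J_t$, which
  is in $\AC^0$ by Lemma~\ref{lem:action}(a). If $m = 0$, then $J_t = R_t$ and
  we are done.

  Let $m > 0$. By Lemma~\ref{lem:action}(b), it remains to solve an instance
  $(W,X',t')$ of $\Row$, where $W = \Lambda(S,J_t)$ has column level at most
  $m-1$. We do this in three stages, with all Green's relations now referring to
  $W$.
  \begin{enumerate}
    \item For all idempotents $e \in W$ and all $v \in R_e$ in parallel, decide
      whether $\gen{X' \cup \{e\}}$ meets $L_v$. These are instances of $\Col$
      in $W$, so the induction hypothesis applies.
    \item For the same pairs $(e,v)$, decide whether $v \in \gen{X' \cup
      \{e\}}$. By Lemma~\ref{lem:schreier}, this takes the results of the first
      stage and one oracle query in the group $H_e$.
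    \item Evaluate the conditions of Lemma~\ref{lem:stuck}. Given the results of
      the second stage, they are first-order.
  \end{enumerate}
  The step from $m-1$ to $m$ adds constant depth and multiplies the size by a
  polynomial. This completes the induction.

  By Proposition~\ref{prop:level}, both $\Row$ and $\Col$ now reduce in constant
  depth to $\PCSM(\vV \cap \vG)$ on all of $\vV$. To decide whether $t \in
  \gen{X}$, we check the three conditions of Lemma~\ref{lem:member}. For the
  third one, we apply Lemma~\ref{lem:schreier} to $X \cup \{t^\omega\}$ with $e
  = t^\omega$ and $v = t$.
\end{proof}

Almost completely regular varieties are handled by setting aside a bounded
prefix and a bounded suffix of the product. A reduction of this kind is used for
straight-line programs in~\cite{STW26}.

\begin{theorem}
  Let $\vV$ be an almost completely regular variety with $\vB \not\subseteq
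  \vV$. Then $\CSM(\vV)$ reduces in constant depth to $\PCSM(\vV \cap \vG)$.
  \label{thm:ACR}
\end{theorem}

\begin{proof}
  Let $\vV$ satisfy~\eqref{eq:acr}, and let $(S,X,t)$ be an instance. The
  products of $n$ elements of $S$ form an ideal $I$. Every element of $I$ is
  also a product of exactly $r$ elements for each $1 \le r \le n$.
  So~\eqref{eq:acr} implies $psq = ps^{\omega+1}q$ for all $p,s,q \in I$. For
  $s,s' \in I$, write $s \sim s'$ if $psq = ps'q$ for all $p,q \in I$. This is a
  congruence on $I$ with $s \sim s^{\omega+1}$. Hence $I/{\sim}$ belongs to $\vV
  \cap \vCR$.

  Let $X^r$ be the set of products of $r$ elements of $X$, and let $Y = X^n \cup
  \dots \cup X^{2n-1}$. Then $\gen{Y}$ is the set of products of at least $n$
  elements of $X$. Therefore $t \in \gen{X}$ if and only if $t \in X^r$ for some
  $r < 3n$, or $t = puq$ for some $p,q \in X^n$ and $u \in \gen{Y}$. The value
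  of $puq$ only depends on the $\sim$-class of $u$. We may thus replace the
  condition $u \in \gen{Y}$ by the condition that $u \in I$ and that the class
  of $u$ is generated by the classes of the elements of $Y$.

  Since $n$ is a constant, the sets $X^r$ with $r < 3n$ and a padded table of
  $I/{\sim}$ are computable in $\AC^0$. So $\CSM(\vV)$ reduces in constant depth
  to $\PCSM(\vV \cap \vCR)$, and Theorem~\ref{thm:CR} applies.
\end{proof}

\subsection{The Complexity Landscape}

We can now state and prove the classification.

\begin{theorem}
  Let $\vV$ be a variety of finite semigroups.
  \begin{enumerate}
    \item[(a)] If $\vT \subseteq \vV$, then $\CSM(\vV)$ is $\NL$-complete.
    \item[(b)] If $\vB \subseteq \vV$, then $\CSM(\vV)$ is $\NC^1$-hard.
    \item[(c)] If $\vV$ contains neither $\vT$ nor $\vB$, then $\CSM(\vV)$ is in
      $\qAC^0$. If, in addition, $\vV$ is not permutative, then $\CSM(\vV)$
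      reduces in constant depth to $\PCSM(\vV \cap \vG)$.
  \end{enumerate}
  In particular, $\CSM(\vV)$ is in $\qAC^0$ if and only if $\vV$ contains
  neither $\vT$ nor $\vB$, and this holds if and only if $\Parity$ does not
  reduce to $\CSM(\vV)$.
  \label{thm:main}
\end{theorem}

\begin{proof}
  Parts~(a) and~(b) are Proposition~\ref{prop:T} and Theorem~\ref{thm:B}.
  In~(c), the permutative case is Theorem~\ref{thm:known}(b). Otherwise, $\vV$
  is almost completely regular by Theorem~\ref{thm:thumm}, and the claims follow
  from Theorem~\ref{thm:ACR} and Theorem~\ref{thm:known}(a). The last statement
  holds because $\Parity$ is in both $\NC^1$ and $\NL$ but not in $\qAC^0$.
\end{proof}

Fleischer~\cite{Fle18} asked whether there are classes of semigroups whose
membership problem lies outside $\qAC^0$ and yet cannot be $\NL$-hard. For
varieties, the theorem shows that no such example can be obtained by ruling out
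hardness for $\Parity$. The same dichotomy holds for the emptiness problem of
languages given by a morphism to a member of $\vV$ and an accepting subset,
since this problem is a disjunction of membership queries and contains
membership as a special case.

If all groups in $\vV$ are trivial, the oracle in Theorem~\ref{thm:main}(c) only
has to test whether a set is empty. So $\CSM(\vV)$ is in $\AC^0$ for every
non-permutative variety without non-trivial groups that contains neither $\vT$
nor $\vB$. For bands, we obtain a complete picture with respect to $\AC^0$.

\begin{corollary}
  For a variety $\vV \subseteq \vB$, the problem $\CSM(\vV)$ is in $\AC^0$ if
  $\vV \ne \vB$, and it is $\NC^1$-hard if $\vV = \vB$. For every $d$, there is a
  proper subvariety of $\vB$ whose membership problem has no polynomial-size
  circuits of depth $d$.
  \label{crl:bands}
\end{corollary}

\begin{proof}
  The first statement follows from Theorems~\ref{thm:CR} and~\ref{thm:B}. The
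  variety $\vB$ is the union of a strictly increasing chain of
  subvarieties~\cite{Bir70,Fen71,Ger70}, so it is not generated by a single
  finite band. Hence the varieties in Theorem~\ref{thm:depth} are proper.
\end{proof}

\subsection{Connections to \texorpdfstring{$\FOLL$}{FOLL}}

Although $\FOLL$ and $\qAC^0$ are incomparable~\cite{Fle18}, they capture the
same membership problems among varieties without non-solvable groups.

\begin{corollary}
  Let $\vV$ be a variety in which all groups are solvable. Then $\CSM(\vV)$ is
  in $\FOLL$ if and only if $\vV$ contains neither $\vT$ nor $\vB$.
\end{corollary}

\begin{proof}
  If $\vV$ contains $\vT$ or $\vB$, then $\Parity$ reduces to $\CSM(\vV)$.
  Otherwise, combine Theorem~\ref{thm:main}(c) with the $\FOLL$ bounds of
  Theorem~\ref{thm:known}.
\end{proof}

Solvability is only used to answer the oracle queries. A $\FOLL$ algorithm for
$\PCSM(\vG)$ would extend the corollary to all varieties.

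\section{Summary and Outlook}

Whether the Cayley membership problem of a variety has quasi-polynomial-size
circuits of constant depth is decided by two inclusions, $\vT \subseteq \vV$ and
$\vB \subseteq \vV$. Along the lattice of band varieties, the problem climbs
through the depth hierarchy of $\AC^0$ and becomes $\NC^1$-hard at the top.

Two questions remain open. The first concerns the hard side. For varieties which
contain $\vB$ but not $\vT$, we have only located the problem between $\NC^1$
and $\NL$. Is $\CSM(\vB)$ complete for $\NC^1$, or at least solvable in
deterministic logarithmic space?

The second concerns the easy side. We have not settled whether $\CSM(\vG)$ is in
$\AC^0$, a question raised in~\cite{Fle18}, nor the same question for
commutative semigroups. By Theorem~\ref{thm:main}(c), a classification of the
varieties with $\CSM(\vV) \in \AC^0$ now hinges on groups and on permutative
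varieties.

\end{document}
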